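\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quotethm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Target Dimensions of Eigenmaps]{The Target Dimensions of Quadratic Eigenmaps on Projective Spaces}
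\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least dimension of a sphere to which $\C\PP^{n-1}$ or $\HH\PP^{n-1}$ can be mapped by first eigenfunctions of the Laplacian has order $n^{3/2}$. The lower bound is explicit, and it is asymptotically attained along an infinite sequence of dimensions. For $\C\PP^{n-1}$, and for quadratic eigenmaps of $S^{n-1}$, we show that every target dimension from a constant multiple of $n^{3/2}$ up to the maximum occurs.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\K$ be one of $\R$, $\C$ and $\HH$, let $e=\dim_\R\K$, and let $n\geq2$. An \textbf{eigenmap} is a map from a Riemannian manifold to the unit sphere $S^{N-1}\subset\R^N$ whose components lie in one eigenspace of the Laplacian. Such maps are the harmonic maps of constant energy density. An eigenmap is \textbf{full} if its components are linearly independent, and we then call $N$ its \textbf{rank}. We study $\K\PP^{n-1}$ with its first non-zero eigenvalue, and call the resulting eigenmaps \textbf{quadratic}. For $\K=\R$ they are the usual quadratic eigenmaps $S^{n-1}\to S^{N-1}$. The whole eigenspace gives one of rank
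\[D_\K(n)=n-1+e\binom n2.\]
We write $N_\K(n)$ for the least rank.

The question of how small the target can be goes back to do Carmo and Wallach \cite{dCW}, who asked it for minimal immersions of spheres. For eigenmaps it is the problem of finding the possible range dimensions; see \cite{Toth}. Full eigenmaps are parametrized by a compact convex body \cite{TD}, and related parameter spaces for projective spaces are studied in \cite{Ura} and \cite{BGT}. These descriptions do not say which ranks occur on the boundary of the body.

Most work on ranks concerns quadratic eigenmaps of spheres, where many were constructed by Gauchman and Toth \cite{GT}, Tang \cite{Tang}, and He, Ma and Xu \cite{HMX}. The smallest published order known to us is $n^2/\log n$, which comes from the Hopf construction and the Hurwitz--Radon formulas. The subquadratic formulas of Hrube\v s \cite{Hru} are not defined over $\R$ and do not give maps between spheres. We know of no published superlinear lower bound for any of the three families.

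We determine the order of growth over $\C$ and $\HH$. Put
\[b(n)=\tfrac12(n+1)\bigl(\sqrt{4n+9}-3\bigr)=n^{3/2}-\tfrac32n+O(\sqrt n).\]

\renewcommand{\thequotethm}{\ref{t:least}}
\begin{quotethm}
For all $n\geq2$ we have $N_\C(n)\geq b(n)$ and $N_\HH(n)\geq b(2n)$. If $n$ is a power of $4$ then
\[b(n)\leq N_\C(n)\leq N_\HH(n/2)\leq(n+1)(\sqrt n-1).\]
In general $N_\C(n)\leq(2+o(1))n^{3/2}$, and $N_\HH(n)\leq8(2n)^{3/2}$ for $n\geq8$.
\end{quotethm}

In particular $\liminf N_\C(n)/n^{3/2}=1$. We then show that there are no gaps above this scale. This part also applies to spheres.

\renewcommand{\thequotethm}{\ref{t:range}}
\begin{quotethm}
Let $\K=\R$ and $c>\sqrt2$, or let $\K=\C$ and $c>3$. For all sufficiently large $n$, every integer $N$ with $cn^{3/2}\leq N\leq D_\K(n)$ is the rank of a full quadratic eigenmap of $\K\PP^{n-1}$.
\end{quotethm}

For spheres this leaves only $O(n^{3/2})$ of the roughly $n^2/2$ candidate ranks undecided. We do not prove a matching lower bound for spheres.

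There are three ingredients. The first is to read the defining identity of an eigenmap as a quadratic relation of Lorentzian signature. Minimizing a determinant over hyperbolic space then makes a sufficiently non-degenerate quadratic map harmonic. This is in the spirit of the balancing arguments of Hersch \cite{Her} and of Bourguignon, Li and Yau \cite{BLY}.

The second is a cubic trace identity, which gives the lower bound. It is a matrix analogue of the bound of Bamberg, Kelly, Law and Penttila \cite{BKLP} for $m$-ovoids of symplectic polar spaces, in which the same square root appears.

The third is a construction from elliptic quadrics over finite fields. The point sets used are the classical ovoids of the symplectic quadrangle and, in odd characteristic, a weighted form of its $2$-ovoids (compare \cite{BLP}).

The last section gives examples in low dimensions, shows why the hypotheses of the lower bound are needed, and states a conjecture for spheres.

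\section{Quadratic Maps and Their Fibres}

\subsection{Hermitian forms}
Let $V$ be a right $\K$-vector space of dimension $n$ with a Hermitian norm. We write $\Herm(V)$ for the space of real quadratic forms on $V$ which are invariant under unit scalars. In orthonormal coordinates it has a basis consisting of the forms $|z_a|^2$ and the $e$ real components of each $z_a\bar z_b$ with $a<b$.

The first eigenspace of $\K\PP^{n-1}$ consists of the traceless forms, restricted to unit vectors. So a quadratic eigenmap is a list of traceless forms $h_i\in\Herm(V)$ such that
\begin{equation}\label{e:eigen}
\sum_i h_i(v)^2=|v|^4.
\end{equation}
If the $h_i$ span a space of dimension $N$, an orthogonal change of coordinates in the target makes all but $N$ of them zero. The remaining ones form a full eigenmap of rank $N$. Forgetting the quaternionic structure shows that
\begin{equation}\label{e:forget}
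N_\HH(n)\geq N_\C(2n).
\end{equation}

\begin{example}\label{eg:four}
Let $\gamma_1,\dots,\gamma_5$ be anticommuting Hermitian involutions of $\C^4$. The forms $v^*\gamma_iv$ satisfy \eqref{e:eigen}: they are the components of the Hopf fibration $S^7\to S^4$.

Put $x_{\{i,6\}}=\gamma_i$ and $x_{\{i,j\}}=\sqrt{-1}\,\gamma_i\gamma_j$ for $i<j\leq5$. These fifteen involutions are a basis of the traceless Hermitian matrices. For each $i\leq6$, the five whose index contains $i$ anticommute, and so give an identity \eqref{e:eigen}. The average of all six identities is a full eigenmap of $\C\PP^3$ of rank $15$. The average of the first four omits only $x_{\{5,6\}}$, and has rank $14$.
\end{example}

\subsection{Admissible spaces}
Tracelessness is lost when we restrict to a subspace of $V$. We therefore work with a more flexible notion. Suppose that $u_0,\dots,u_M\in\Herm(V)$ satisfy
\begin{equation}\label{e:lorentz}
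u_0^2=u_1^2+\dots+u_M^2,\qquad u_0\text{ positive definite}.
\end{equation}
They need not be linearly independent. For $\xi\in\R^M$ write $\xi\cdot u=\sum_{i\geq1}\xi_iu_i$. If $|\xi|=1$, the Cauchy--Schwarz inequality shows that $u_0-\xi\cdot u$ is positive semidefinite, with kernel
\[\{v\in V: u_i(v)=\xi_iu_0(v)\text{ for all }i\geq1\}.\]
We call this subspace the \textbf{fibre} over $\xi$. Fibres of this kind are familiar from the theory of quadratic maps between spheres (see \cite{Yiu}).

\begin{dfn}
A list satisfying \eqref{e:lorentz} is \textbf{stable} if all its fibres have dimension less than $n/2$ over $\K$. A subspace of $\Herm(V)$ is \textbf{admissible} if it is spanned by a stable list.
\end{dfn}

\begin{prop}\label{p:balance}
An admissible space $U$ has a basis $u_0,\dots,u_N$ which is a stable list and in which $u_1,\dots,u_N$ are traceless with respect to $u_0$. In particular, $\K\PP^{n-1}$ has a full quadratic eigenmap of rank $\dim U-1$.
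\end{prop}

\begin{proof}
Let $u_0,\dots,u_M$ be a stable list spanning $U$. Write a point of the hyperbolic space
\[\{t\in\R^{M+1}:t_0^2-t_1^2-\dots-t_M^2=1,\ t_0>0\}\]
as $t=(\cosh r,\xi\sinh r)$, with $r\geq0$ and $|\xi|=1$. Put $u_t=\sum_{i\geq0}t_iu_i$.

Regard all forms as real quadratic forms in $m=en$ variables. The eigenvalues $\mu_1,\dots,\mu_m$ of $\xi\cdot u$ relative to $u_0$ lie in $[-1,1]$. By stability, fewer than half of them equal $-1$. By compactness there is $\epsilon\in(0,1)$, independent of $\xi$, such that more than half of them are at least $-1+\epsilon$. The eigenvalues of $u_t$ are
\[\cosh r+\mu_j\sinh r\geq\max\bigl(\exp(-r),\tfrac12(1+\mu_j)\exp(r)\bigr).\]
Hence $u_t$ is positive definite and $\det u_t\geq(\epsilon/2)^m\exp(r)$. So $\det u_t$ attains a minimum.

Apply to the list a Lorentz matrix whose first row is a minimizing $t$. This preserves the span and \eqref{e:lorentz}. It also preserves stability, since it permutes the future null rays and hence the fibres. The minimum is now at $(1,0,\dots,0)$. Differentiating there shows that $u_1,\dots,u_M$ are traceless with respect to the new $u_0$. In particular, $u_0$ is not in their span.

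After an orthogonal change of $u_1,\dots,u_M$, we discard the zero forms and obtain the required basis. Taking $u_0$ as the squared norm on $V$ gives the eigenmap.
\end{proof}

Admissible spaces can be enlarged a little at a time.

\begin{lemma}\label{l:extend}
Let $U$ be admissible. Suppose that $w_1,\dots,w_k\in\Herm(V)$ satisfy $\sum w_j^2=fg$ for some $f,g\in U$. Then $U+\langle w_1,\dots,w_k\rangle$ is admissible.
\end{lemma}

\begin{proof}
Take a basis $u=(u_0,\dots,u_N)$ as in Proposition \ref{p:balance}. Write $f=\alpha(u)$ and $g=\beta(u)$, where $\alpha$ and $\beta$ are linear forms on $\R^{N+1}$, and let $L(t)=t_0^2-\sum_{i\geq1}t_i^2$.

Since $L$ is non-degenerate, for small $\epsilon>0$ we have $L+\epsilon\alpha\beta=L\circ G_\epsilon$, where the matrix $G_\epsilon$ tends to the identity with $\epsilon$. Then $u'=G_\epsilon u$ is a basis of $U$, the form $u'_0$ is positive definite, and
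\[(u'_0)^2=\sum_{i\geq1}(u'_i)^2+\sum_j(\sqrt\epsilon\,w_j)^2.\]

It remains to check stability. The forms $u_0-\xi\cdot u$ with $|\xi|\leq1$ make up a compact set, and all have rank greater than $n/2$. So every form in some neighbourhood of this set has rank greater than $n/2$. For small $\epsilon$, that neighbourhood contains all the forms $u'_0-\xi\cdot u'-\sqrt\epsilon\,\eta\cdot w$ with $|\xi|^2+|\eta|^2=1$.
\end{proof}

\section{Trace Constraints}

In this section $\K=\C$. Fix a full quadratic eigenmap of rank $N$ and write $h_a(v)=v^*A_av$, where the $A_a$ are traceless Hermitian matrices. After an orthogonal change in the target we may assume that
\[\tr(A_aA_b)=\lambda_a\delta_{ab},\qquad\lambda_a>0.\]

\begin{lemma}\label{l:polar}
For every complex $n\times n$ matrix $X$,
\begin{equation}\label{e:polar}
\sum_a\tr(A_aX)A_a+\sum_aA_aXA_a=\tr(X)I+X.
\end{equation}
In particular,
\begin{equation}\label{e:first}
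\sum_aA_a^2=(n+1)I,\qquad\sum_a\lambda_a=n(n+1),\qquad\sum_aA_aA_bA_a=(1-\lambda_b)A_b.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $\sum_a(w^*A_av)^2-(w^*v)^2$ is holomorphic in $v$ and antiholomorphic in $w$. It vanishes for $v=w$, and so it vanishes identically. Polarizing in $v$ and in $w$ gives
\[\sum_a\bigl[(w^*A_av)(y^*A_ax)+(w^*A_ax)(y^*A_av)\bigr]=(w^*v)(y^*x)+(w^*x)(y^*v).\]
This is \eqref{e:polar} for $X=xy^*$, and the general case follows by linearity. For \eqref{e:first}, put $X=I$, then take the trace of the result, and finally put $X=A_b$.
\end{proof}

The next identity stops the $\lambda_a$ from being much larger than $\sqrt n$ on average.

\begin{lemma}\label{l:cubic}
We have
\[\sum_{a,b,c}\bigl|\tr(A_aA_bA_c)\bigr|^2=\sum_a\lambda_a\bigl(n+3\lambda_a-\lambda_a^2\bigr).\]
\end{lemma}

\begin{proof}
Put $X=A_bA_c$ in \eqref{e:polar}, multiply on the right by $A_cA_b$, take the trace and sum over $b$ and $c$. Since $\tr(A_aA_cA_b)$ is the conjugate of $\tr(A_aA_bA_c)$, we obtain
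\begin{multline*}
\sum_{a,b,c}\bigl|\tr(A_aA_bA_c)\bigr|^2+\sum_{a,b,c}\tr(A_aA_bA_cA_aA_cA_b)\\
=\sum_{b,c}\bigl(\tr(A_bA_c)\bigr)^2+\sum_{b,c}\tr(A_bA_c^2A_b).
\end{multline*}
In the second sum on the left, sum first over $c$ and then over $b$. By \eqref{e:first}, each of these produces a factor $1-\lambda_a$, so the sum equals $\sum_a\lambda_a(1-\lambda_a)^2$. The right-hand side is $\sum_a\lambda_a^2+(n+1)\sum_a\lambda_a$. Subtracting gives the result.
\end{proof}

We deduce the lower bound.

\begin{prop}\label{p:lower}
$N\geq b(n)$.
\end{prop}

\begin{proof}
Give the index $a$ the weight $\lambda_a/\sum_b\lambda_b$, and let $\bar\lambda=\sum\lambda_a^2/\sum\lambda_a$ be the weighted mean of the $\lambda_a$. By Lemma \ref{l:cubic}, the weighted mean of $\lambda_a^2-3\lambda_a-n$ is at most $0$. By convexity $\bar\lambda^2-3\bar\lambda-n\leq0$, and so $\bar\lambda\leq\frac12(3+\sqrt{4n+9})$. The Cauchy--Schwarz inequality now gives
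\[N\geq\frac{(\sum\lambda_a)^2}{\sum\lambda_a^2}=\frac{n(n+1)}{\bar\lambda}\geq\frac{2n(n+1)}{3+\sqrt{4n+9}}=b(n).\qedhere\]
\end{proof}

Proposition \ref{p:balance} turns this into a statement about maps which need not be harmonic.

\begin{cor}\label{c:fibre}
Let $h_1,\dots,h_N$ be any Hermitian forms on $\C^n$ satisfying \eqref{e:eigen}. If $N<b(n)$, then the induced map $\C\PP^{n-1}\to S^{N-1}$ is constant on $\PP(K)$ for some subspace $K\subset\C^n$ of dimension at least $n/2$.
\end{cor}

\begin{proof}
Otherwise $|v|^2,h_1,\dots,h_N$ is a stable list, and it yields a full eigenmap of rank at most $N$.
\end{proof}

\section{Constructions and Applications}

\subsection{Eigenmaps from elliptic quadrics}
Let $s$ be a power of a prime $p$, and let $\psi(x)=\exp(2\pi i\Tr(x)/p)$ be the standard additive character of $\F_s$. Let $\mathcal V$ be the space of complex functions on $\F_s^2$, so that $\dim\mathcal V=s^2$. For $a=(x,y)$ in $E=\F_s^2\times\F_s^2$, define the \textbf{Weyl operator}
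\[(W_af)(t)=\psi(y\cdot t)f(t+x).\]
These operators are unitary, and $\tr(W_a^*W_b)=s^2\delta_{ab}$. So they form an orthogonal basis of $\operatorname{End}\mathcal V$, and $W_a$ is traceless for $a\neq0$. If $b=(x',y')$ then
\begin{equation}\label{e:weyl}
W_aW_b=\psi(x\cdot y')W_{a+b}=\psi([a,b])W_bW_a,\qquad[a,b]=x\cdot y'-x'\cdot y.
\end{equation}

Fix $v\in\mathcal V$ and put $\varphi(a)=|v^*W_av|^2$. The following self-duality is well known (see, for example, \cite{GNW}).

\begin{lemma}\label{l:fourier}
For all $b\in E$ we have $s^2\varphi(b)=\sum_{a\in E}\psi([a,b])\varphi(a)$.
\end{lemma}

\begin{proof}
Parseval's identity reads $\sum_a\tr(W_aX)\overline{\tr(W_aY)}=s^2\tr(XY^*)$. Apply it to $Y=vv^*$ and $X=W_bYW_b^*$, and use \eqref{e:weyl}.
\end{proof}

An elliptic quadric $\mathcal Q\subset\PP(E)$ has $s^2+1$ points over $\F_s$. Each of its $s^2+1$ tangent planes meets it in one point, and every other plane meets it in $s+1$ points. Let $O$ be the set of non-zero vectors lying over $\mathcal Q$. Let $O'$ be the set of non-zero $a\in E$ for which $a^\perp=\{b:[a,b]=0\}$ is a tangent plane. Each of these sets has $(s-1)(s^2+1)$ elements. We choose $\mathcal Q$ as follows.

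\begin{enumerate}
\item If $p=2$, pick $\theta\in\F_s$ with $\Tr\theta=1$, and define $\mathcal Q$ by
\[Q(x,y)=x\cdot y+x_1^2+\theta^2y_1^2.\]
This is elliptic because $x_1^2+x_1y_1+\theta^2y_1^2$ is anisotropic. Its polar form is $[\ ,\ ]$, and so $O'=O$.
\item If $p$ is odd, move any elliptic quadric by a projectivity so that its tangent plane at some point $a$ is $a^\perp$. This is possible because $\operatorname{GL}(E)$ is transitive on incident point--plane pairs.
\end{enumerate}
In both cases $O\cap O'$ is non-empty.

\begin{prop}\label{p:ovoid}
For every $v\in\mathcal V$,
\begin{equation}\label{e:ovoid}
\sum_{a\in O}|v^*W_av|^2+\sum_{a\in O'}|v^*W_av|^2=2(s-1)|v|^4.
\end{equation}
Hence $\C\PP^{s^2-1}$ has a full quadratic eigenmap of rank $|O\cup O'|$. If $p=2$, this rank is $(s-1)(s^2+1)$ and the map descends to $\HH\PP^{s^2/2-1}$.
\end{prop}

\begin{proof}
In the sum $\sum_{b\in O}\psi([a,b])$, a point of $\mathcal Q$ contributes $s-1$ if it lies in $a^\perp$, and $-1$ otherwise. Therefore
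\[\sum_{b\in O}\psi([a,b])=(s-1)+
\begin{cases}(s-1)s^2&\text{if }a=0,\\ -s^2&\text{if }a\in O',\\ 0&\text{otherwise.}\end{cases}\]
Now sum Lemma \ref{l:fourier} over $b\in O$. Since $\varphi(0)=|v|^4$ and $\sum_a\varphi(a)=s^2|v|^4$, the result is \eqref{e:ovoid}.

Take the real and imaginary parts of the forms $v^*W_av$ in \eqref{e:ovoid}, divided by $\sqrt{2(s-1)}$. These are traceless and satisfy \eqref{e:eigen}. The complex span of the $W_a$ with $a\in O\cup O'$ is closed under adjoints, because $W_a^*$ is a multiple of $W_{-a}$. Our forms span its Hermitian part, which has real dimension $|O\cup O'|$.

Suppose that $p=2$. Then $W_a$ is a real matrix with square $\psi(x\cdot y)$. Let $H_a$ be whichever of $W_a$ and $iW_a$ is Hermitian, so that $\overline{H_a}=\psi(x\cdot y)H_a$. Put $c=((\theta,0),(1,0))$ and define an antiunitary map by $Jf=W_c\bar f$. Then $J^2=\psi(\theta)=-1$, so $i$ and $J$ make $\mathcal V$ a quaternionic Hermitian space. As $\Tr(t^2)=\Tr(t)$, we have
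\[JH_aJ^{-1}=\psi(x\cdot y+x_1+\theta y_1)H_a=\psi(Q(a))H_a.\]
So $H_a$ commutes with $J$ for $a\in O$, and the form $v^*H_av$ is invariant under unit quaternions.
\end{proof}

Let $\mathcal U\subset\Herm(\mathcal V)$ be the span of $|v|^2$ and the components of this eigenmap. Its dimension is at most $2s^3$, and at most $s^3$ when $p=2$. We need two facts about the fibres.

\begin{lemma}\label{l:blocks}
\begin{enumerate}
\item Let $K\subset\mathcal V$ be a complex subspace on which every form in $\mathcal U$ is a multiple of $|v|^2$. Then $\dim_\C K\leq s$. In particular, this holds for every fibre.
\item There is an orthogonal decomposition $\mathcal V=\mathcal V_1\oplus\dots\oplus\mathcal V_s$ into such subspaces, each of dimension $s$. If $v_i$ denotes the component of $v$ in $\mathcal V_i$, then $|v_i|^2\in\mathcal U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k=\dim K>0$ and let $\Pi$ be the orthogonal projection onto $K$. For a unit vector $v\in K$ and $a\in O\cup O'$, we have $\tr(W_a\Pi)=k\,v^*W_av$. So \eqref{e:ovoid} and Parseval's identity give
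\[2(s-1)k^2\leq2\sum_{a\neq0}|\tr(W_a\Pi)|^2=2(s^2k-k^2).\]
Thus $k\leq s$.

(2) Fix $a\in O\cap O'$. By \eqref{e:weyl}, the operators $W_{ta}$ with $t\in\F_s$ span a commutative algebra of dimension $s$ which is closed under adjoints. Let the $\mathcal V_i$ be the images of its $s$ minimal projections. Then $|v_i|^2\in\mathcal U$.

Each $W_{ta}$ acts on $\mathcal V_i$ as a scalar of modulus $1$. For $v\in\mathcal V_i$, the terms of \eqref{e:ovoid} indexed by multiples of $a$ therefore add up to $2(s-1)|v|^4$, and all the other terms vanish. So every form in $\mathcal U$ is a multiple of $|v|^2$ on $\mathcal V_i$. By (1) we have $\dim\mathcal V_i\leq s$, and equality holds because the dimensions add up to $s^2$.
\end{proof}

\subsection{The least rank}
We can now pass to arbitrary $n$. Regard $\mathcal V$ as a vector space over $\K$, taking $p=2$ if $\K=\HH$.

\begin{lemma}\label{l:restrict}
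Let $V\subset\mathcal V$ be a $\K$-subspace of real dimension greater than $4s$. Then the restriction of $\mathcal U$ to $V$ is admissible.
\end{lemma}

\begin{proof}
The restricted list satisfies \eqref{e:lorentz}. Its fibres are the intersections of $V$ with the original fibres, and so they have real dimension at most $2s$.
\end{proof}

\begin{thm}\label{t:least}
For all $n\geq2$ we have $N_\C(n)\geq b(n)$ and $N_\HH(n)\geq b(2n)$. If $n$ is a power of $4$ then
\[b(n)\leq N_\C(n)\leq N_\HH(n/2)\leq(n+1)(\sqrt n-1).\]
In general $N_\C(n)\leq(2+o(1))n^{3/2}$, and $N_\HH(n)\leq8(2n)^{3/2}$ for $n\geq8$.
\end{thm}

\begin{proof}
The lower bounds follow from Proposition \ref{p:lower} and \eqref{e:forget}. For a power of $4$, the upper bound is Proposition \ref{p:ovoid} with $s=\sqrt n$.

For $\K=\C$ and general $n$, let $s$ be the least prime with $s^2\geq n$. By the prime number theorem $s=(1+o(1))\sqrt n$. For large $n$, Lemma \ref{l:restrict} applies to any complex subspace of $\mathcal V$ of dimension $n$. Proposition \ref{p:balance} then gives $N_\C(n)\leq2s^3$.

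For $\K=\HH$, let $s$ be the least power of $2$ with $s^2\geq2n$. If $n\geq8$ then $s<\sqrt{8n}\leq n$. So Lemma \ref{l:restrict} applies to a quaternionic subspace of dimension $n$, and $N_\HH(n)\leq s^3\leq8(2n)^{3/2}$.
\end{proof}

\subsection{Filling in the remaining ranks}
The idea is to use the blocks $\mathcal V_i$ to adjoin the diagonal forms $|z_a|^2$ at a cost of $O(s^3)$ dimensions. After that, the off-diagonal entries can be adjoined one at a time. Over $\C$ an entry has two real components, so we hold four coordinates in reserve to correct the parity.

\begin{thm}\label{t:range}
Let $\K=\R$ and $c>\sqrt2$, or let $\K=\C$ and $c>3$. For all sufficiently large $n$, every integer $N$ with $cn^{3/2}\leq N\leq D_\K(n)$ is the rank of a full quadratic eigenmap of $\K\PP^{n-1}$.
\end{thm}

\begin{proof}
By Proposition \ref{p:balance}, it is enough to find an admissible space of dimension $N+1$.

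Let $s$ be the least prime with $2s^2\geq en$. Choose $\K$-subspaces $V_i\subset\mathcal V_i$, with $V_1=\mathcal V_1$, whose sum $V$ has dimension $n$. For large $n$ the restriction of $\mathcal U$ to $V$ is admissible, and it contains each $|v_i|^2$.

Choose orthonormal coordinates $z_a$ on $V$ adapted to the $V_i$, and divide the indices into \textbf{cells} as follows. If $\K=\R$, every cell is a singleton. If $\K=\C$, one cell $C_0$ consists of four indices belonging to $V_1$, and the others are singletons. For a cell $C$ put $y_C=\sum_{a\in C}|z_a|^2$. Then
\[|v_i|^4=\sum_Cy_C^2+2\sum_{a<b}|z_a\bar z_b|^2,\]
where $C$ runs over the cells of $V_i$, and $a<b$ over the pairs of indices of $V_i$ lying in different cells. By Lemma \ref{l:extend} we may adjoin all the forms which are squared on the right, for each $i$ in turn. The resulting admissible space contains every $y_C$.

For distinct cells $C$ and $C'$ we have
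\begin{equation}\label{e:cells}
y_Cy_{C'}=\sum_{a\in C,\ b\in C'}|z_a\bar z_b|^2.
\end{equation}
So Lemma \ref{l:extend} now lets us adjoin the components of these $z_a\bar z_b$, one pair of cells at a time and in any order.

Suppose that $\K=\R$. Before we use \eqref{e:cells}, the dimension is at most
\[2s^3+s\cdot s(2s+1)=(\sqrt2+o(1))n^{3/2}.\]
Each use of \eqref{e:cells} raises it by at most $1$, and the process ends with $\Herm(V)$. So every intermediate dimension occurs.

Suppose that $\K=\C$, and let $K\subset V_1$ be the coordinate subspace of $C_0$. First use \eqref{e:cells} for all the pairs containing $C_0$. This gives an admissible space $U_0$ with
\[\dim U_0\leq2s^3+s\cdot s^2+8n=(3+o(1))n^{3/2}.\]
The remaining pairs give a chain of admissible spaces $U_0\subset U_1\subset\dots\subset U_r$, in which the dimension rises by at most $2$ at each step. Every form in the chain restricts to a multiple of $|v|^2$ on $K$: this is clear for the adjoined forms, and holds for $\mathcal U$ by Lemma \ref{l:blocks}. The last space $U_r$ consists of all such forms, so $\dim U_r=n^2-15$.

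Take the components $w_1,\dots,w_k$ of a full eigenmap of $\PP(K)$ of rank $k=14$ or $k=15$ (Example \ref{eg:four}), and pull them back to $V$ by orthogonal projection. Then $\sum w_l^2=y_{C_0}^2$, so they may be adjoined to any $U_j$. They are linearly independent modulo $U_j$, since their restrictions to $K$ are independent and traceless. We obtain admissible spaces of dimensions $\dim U_j+14$ and $\dim U_j+15$. These include every integer from $\dim U_0+14$ to $n^2$.
\end{proof}

\section{Examples and Limitations}

\subsection{Low dimensions}
For $s=2$, Proposition \ref{p:ovoid} gives the twistor fibration $\C\PP^3\to\HH\PP^1=S^4$. Since $b(4)=5$, the lower bound is attained here. For $s=4$ we get an eigenmap $\HH\PP^7\to S^{50}$, and
\[48\leq N_\C(16)\leq N_\HH(8)\leq51,\qquad\text{while}\qquad D_\C(16)=255.\]

\subsection{The hypotheses of the lower bound}
\begin{example}
Write $v=(z,w)\in\C\oplus\C^{n-1}$. The map $v\mapsto(|z|^2-|w|^2,\,2w\bar z)$ satisfies \eqref{e:eigen} with only $2n-1$ real components. So tracelessness cannot simply be dropped from Proposition \ref{p:lower}. This map contracts the hyperplane $z=0$, in agreement with Corollary \ref{c:fibre}.
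\end{example}

\begin{example}
The octonionic Hopf fibration $S^{15}\to S^8$ is a quadratic eigenmap of rank $9$, whereas $b(8)>15$. So the inequality $N\geq b(n)$ can fail for quadratic eigenmaps of $S^{2n-1}$ which are not invariant under the circle. The reason is that, over $\R$, polarization determines $\sum_aA_aXA_a$ only for symmetric $X$. Lemma \ref{l:cubic} needs it for $X=A_bA_c$.
\end{example}

\subsection{A conjecture for spheres}
Theorem \ref{t:least} leaves $\limsup N_\C(n)/n^{3/2}$ undetermined between $1$ and $2$. For spheres, Theorem \ref{t:range} gives $N_\R(n)=O(n^{3/2})$, and we expect this exponent to be correct.

\begin{conjecture}
There is a constant $c>0$ such that $N_\R(n)\geq cn^{3/2}$ for all $n\geq2$.
\end{conjecture}

A bilinear map $f\colon\R^n\times\R^n\to\R^N$ with $|f(x,y)|=|x||y|$ gives the quadratic eigenmap $(|x|^2-|y|^2,\,2f(x,y))$ of $S^{2n-1}$. The conjecture would therefore give a lower bound of order $n^{3/2}$ in Hurwitz's problem on real sums-of-squares formulas. For formulas with integer coefficients, a bound of order $n^{6/5}$ is proved in \cite{HWY}.

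\end{document}
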